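# The exact price of adaptation in transfer classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Feng (2026) found the minimax rate for transfer classification with a tilted source boundary, from $n$ target and $m$ source observations. In fixed dimension they adapted to the unknown source quality up to a factor $\log(e(n+m))$. They asked whether the logarithm is necessary and whether their procedure can be made computationally practical. We answer both questions and determine the optimal factor, including its constant. In dimension $d$, fixed or growing, it is asymptotically the root $\kappa\ge1$ of
$$\kappa-1-\log\kappa=\frac{2\log(m/n)}{d-1}.$$
For all sample sizes its order is $1+\min\{\log(1+m/n)/d,\ n/d^2\}$. A polynomial-time choice between two Gaussian support vector machines (SVMs) attains this order.

## 1. The problem and previous results

We use the model of Chen and Feng [1, §4.1]. Let $d\ge2$, $n\ge3$ and $m\ge1$. We observe independent target and source samples of sizes $n$ and $m$. In both, $X$ is uniform on the unit ball $B^d$ and $Y\in\{\pm1\}$. The margins are
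$$E_T[Y\mid X=x]=a\varphi(x)\,v^\top x,\qquad E_S[Y\mid X=x]=a\varphi(x)\,w^\top x .$$
The following are all unknown:

- the unit vector $v$ and the amplitude $a\in[a_-,a_+]$;
- the measurable radial profile $\varphi$, with $\varphi_-\le\varphi\le\varphi_+$ and $(d+2)E[\varphi(X)X_1^2]=1$;
- the vector $w$, with *strength* $w^\top v\in[-s_H,s_U]$ and *tilt* $\|w-(w^\top v)v\|\le\tau_U$.

The class constants satisfy $a_-,s_U,\tau_U,\varepsilon_Y>0$, $s_H\ge0$, $0<\varphi_-\le1\le\varphi_+$, and
$$a_+\varphi_+\max\{1,\max(s_H,s_U)+\tau_U\}\le1-\varepsilon_Y .$$
(If $\tau_U=0$, [1] already has no logarithm.) Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ depend only on the class constants, **not on $n$, $m$ or $d$**.

For $0\le s\le s_U$ and $0\le\tau\le\tau_U$, let $\mathcal P(s,\tau)$ consist of the laws with $(w^\top v)_+=s$ and tilt at most $\tau$. Let $\mathcal E(h)$ be the target excess classification risk. Define
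$$R(\hat h;s,\tau)=\sup_{\mathcal P(s,\tau)}E\,\mathcal E(\hat h),\qquad R^*(s,\tau)=\inf_{\hat h}R(\hat h;s,\tau),$$
$$\mathsf A=\inf_{\hat h}\ \sup_{s,\tau}\ \frac{R(\hat h;s,\tau)}{R^*(s,\tau)} .$$
The infima run over all randomized procedures. We call $\mathsf A$ the *price of adaptation*.

**The best previous result** is the main adaptation theorem of [1], their Theorem 3. It assumes that $d$ is fixed, that $n,m$ are large, and that $\ell_N:=\log(e(n+m))\le cn$. With constants depending on $d$, it gives
$$R^*(s,\tau)\asymp\Big[n+\frac{ms^2}{1+m\tau^2}\Big]^{-1},\qquad \mathsf A\le C\ell_N .$$
Their selector has risk at most $C\ell_N/n$ against arbitrary sources, and loses no logarithm when $\tau=0$ or $s=0$. It checks a fitted SVM on an $(n+m)^{-3}$-net of $B^d$. They give no lower bound on $\mathsf A$, and leave the two questions above open [1, §6].

**Related models.** For parameter estimation with one biased source, Chen, Zhang and Ye [2] and Chakraborty and Maity [3] adapt up to polylogarithmic factors. Armstrong, Kline and Sun [4] study the analogue of $\mathsf A$ for a scalar Gaussian parameter. Following Tsybakov [5], they find that it grows like twice the logarithm of the efficiency gain. The logarithmic cost of superefficiency is due to Lepski [6] and Brown and Low [7]. Cai and Low [8] show, at the level of rates, how this cost diminishes for losses involving many coordinates.

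## 2. Results

**Theorem 1 (exact price).** *Assume $a_-<a_+$. Consider any sequence $(n,m,d)$ with*
$$m/n\to\infty,\qquad d\,(d+\log(m/n))/n\to0 .$$
*Let $\kappa\ge1$ solve $\kappa-1-\log\kappa=2\log(m/n)/(d-1)$. Then*
$$\mathsf A=(1+o(1))\,\kappa .$$
*This value is attained by an exact Gaussian SVM fitted to the original labels, with data-dependent nonnegative observation weights and bandwidth.*

The formula involves none of the class constants. For fixed $d$ it gives $\mathsf A\sim\frac2{d-1}\log(m/n)$. It also shows that $\mathsf A\to1$ if and only if $\log(m/n)=o(d)$. To my knowledge, the formula in growing dimension has not been stated even for Gaussian means.

For the finite-sample results put $L_s=\log(1+ms^2/n)$, so that $L_1=\log(1+m/n)$. Put also
$$\Gamma=\frac{\tau^2+d^2/m}{s^2},\qquad r^*=\min\Big\{1,\Gamma,\frac{d^2}n\Big\},\qquad r^{\rm ad}=\min\Big\{1,\Gamma,\frac{d(d+L_s)}n\Big\},$$
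with $\Gamma=\infty$ when $s=0$. Section 4 defines a selector $\hat h_{\rm sel}$ that returns either a source-only or a target-only Gaussian SVM. It uses $O(nmd)$ operations.

**Theorem 2 (all sample sizes and dimensions).**

(a) *$R^*(s,\tau)\asymp d^{-1/2}r^*$.*

(b) *$\mathsf A\asymp1+\min\{L_1/d,\ n/d^2\}$, and $\hat h_{\rm sel}$ attains this order.*

(c) *For every target law in the model and every source law on $B^d\times\{\pm1\}$,*
$$E\,\mathcal E(\hat h_{\rm sel})\le C\sqrt d\,(d+L_1)/n .$$

**Theorem 3 (the adaptive rate on each class).**

(a) *There is $c_0>0$ such that, if $d(d+L_1)\le c_0n$, then $R(\hat h_{\rm sel};s,\tau)\le Cd^{-1/2}r^{\rm ad}$ for all $s,\tau$.*

(b) *Suppose a procedure $\hat h$ gains polynomially from untilted sources: for some $K>0$ and $\eta\in(0,1]$,*
$$R(\hat h;\rho,0)\le K\,\frac{d^{3/2}}n\,(1+m\rho^2/n)^{-\eta}\qquad(0<\rho\le s_U).$$
*Then $R(\hat h;s,\tau)\ge c_{K,\eta}\,d^{-1/2}r^{\rm ad}$ for every $s\le s_U/2$ and every $\tau$.*

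Since $r^{\rm ad}\asymp r^*$ when $\tau=0$ or $s=0$, Theorem 3(a) retains both logarithm-free cases of [1]. In its range the selector satisfies the hypothesis of (b) with $\eta=1$. So no procedure satisfying that hypothesis improves on the selector's order on any single class with $s\le s_U/2$.

## 3. Preliminaries

Write $p=d-1$ and $h_u(x)=\operatorname{sign}(u^\top x)$. For $y\in\mathbb R^p$ with $\|y\|\le1$, put $v(y)=(\sqrt{1-\|y\|^2},\,y)$. Let $\operatorname{dir}z=z/\|z\|$, with $\operatorname{dir}0=e_1$, and let $z_\perp=z-(v^\top z)v$. We use the elementary bounds
$$\|\operatorname{dir}z-v\|\le2\|z-v\|,\qquad \|\operatorname{dir}z-v-z_\perp\|\le C\|z-v\|^2,\qquad \|\operatorname{dir}z-v\|\le\frac{\|z_\perp\|}{v^\top z},\tag{1}$$
the last when $v^\top z>0$.

The moments $EX_1^{2k}=(2k-1)!!/\prod_{i=1}^k(d+2i)$ give
$$Ee^{u^\top X}\le e^{\|u\|^2/(2(d+2))}.$$
Also $E|X_1|\asymp d^{-1/2}$, and the density of $X_1$ is at most $C\sqrt d$.

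### Excess risk is a squared distance

Let $j_\varphi=E[\varphi(X)|X_1|]$. For a classifier $h$ put $b_h=E[\varphi(X)h(X)X]/j_\varphi$. Radial symmetry gives $\|b_h\|\le1$ and $b_{h_u}=u$ for unit $u$. Hence
$$\begin{aligned}\ell_\varphi(h,u)&:=\frac4{j_\varphi}E\big[\varphi(X)|u^\top X|\,\mathbf 1\{h(X)\ne h_u(X)\}\big]\\&=2(1-b_h^\top u)=\Big\|\big(b_h,\sqrt{1-\|b_h\|^2}\big)-(u,0)\Big\|^2 .\end{aligned}\tag{2}$$
Thus $\sqrt{\ell_\varphi(h,u)}$, $\sqrt{\ell_\varphi(h,u')}$ and $\|u-u'\|$ satisfy all three triangle inequalities. Moreover $\ell_\varphi\le4$, $\ell_\varphi(h_u,v)=\|u-v\|^2$, and
$$\mathcal E(h)=\tfrac J4\,\ell_\varphi(h,v),\qquad J:=aj_\varphi\asymp d^{-1/2}.$$
Write $\ell$ for $\ell_\varphi$ with $\varphi\equiv1$. Then $\mathcal E(h)\asymp d^{-1/2}\ell(h,v)$.

### Moment vectors

Suppose $Z\in\mathbb R^k$ satisfies $Ee^{u^\top Z}\le e^{\sigma^2\|u\|^2/2}$ for all $u$. Integrating over a Gaussian $u$ gives the standard bound
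$$E\exp\big(\lambda\|Z\|^2/(2\sigma^2)\big)\le(1-\lambda)^{-k/2},\qquad0\le\lambda<1.\tag{3}$$

The *moment vector* of a sample of size $k$ is $z=\frac{d+2}k\sum_iY_iX_i$. Let $z_S$ be that of the source sample, and put $\hat w=\operatorname{dir}z_S$.

**Lemma 1.** *For a sample with margin $a\varphi(x)w^\top x$ (for the target, $w=v$), we have $Ez=aw$, $\operatorname{Cov}z\preceq\frac{d+2}k\,\mathrm{Id}$, and*
$$P\big(\|z-aw\|^2>32d(d+t)/k\big)\le e^{-t}\qquad(t\ge0).$$
*On $\mathcal P(s,\tau)$,*
$$E\|\hat w-v\|^2\le(1+Cd^{-1/3})B,\qquad B:=\frac{\tau^2+d^2/(ma^2)}{s^2}\asymp\Gamma .$$

*Proof.* The mean and covariance follow from radial symmetry. By symmetrization, $z-aw$ satisfies the hypothesis of (3) with $\sigma^2=4(d+2)/k\le8d/k$. Taking $\lambda=1/2$ gives the tail bound.

For the last claim assume $s>0$ and put $\delta=d^{-1/3}$. By Chebyshev's inequality, $v^\top z_S<(1-\delta)as$ has probability at most $2\delta B$. Off this event, use the third bound in (1) together with
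$$E\|(z_S)_\perp\|^2\le a^2\tau^2+p(d+2)/m\le(1+1/d)\,a^2s^2B.\qquad\square$$

### A Gaussian SVM with the optimal dependence on dimension

Let $\mathcal K(x,x')=e^{-\beta\|x-x'\|^2/2}$, with reproducing kernel Hilbert space $\mathcal H$. For nonnegative weights $\pi_i$ summing to one,
$$\arg\min_{f\in\mathcal H}\Big\{\tfrac12\|f\|_{\mathcal H}^2+\sum_i\pi_i(1-Y_if(X_i))_+\Big\}=Z:=\sum_i\pi_iY_i\mathcal K(X_i,\cdot).\tag{4}$$
This is [1, Lemma S15]. Indeed, the objective is at least $\frac12\|f\|_{\mathcal H}^2+1-\langle f,Z\rangle$, with equality at $f=Z$ because $|Z|\le1$.

**Lemma 2.** *Take $\beta=\sqrt d/8$ and equal weights on $k$ observations with margin $a\varphi(x)w^\top x$, where $w\ne0$. The classifier $h=\operatorname{sign}Z$ satisfies*
$$E\,\ell(h,\operatorname{dir}w)\le\frac{Cd^2}{k\|w\|^2}.$$

*Proof.* The sign of $Z(x)$ is that of
$$G(x)=\frac1k\sum_iY_i\,g(X_i)e^{\beta X_i^\top x},\qquad g(X)=e^{\beta(1-\|X\|^2)/2}\in[1,\|X\|^{-\beta}].$$
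We have $Eg^8\le d/(d-\sqrt d)\le4$ and $Ee^{8\beta X^\top x}\le e^{1/2}$. So the summands have bounded fourth moments, and $E(G(x)-EG(x))^4\le C/k^2$.

By radial symmetry, $EG(x)=a\psi(\|x\|)\,w^\top x$, where
$$\psi(t)=t^{-1}E[\varphi(X)g(X)X_1\sinh(\beta tX_1)]\ge\frac\beta{d+2}\ge cd^{-1/2}.$$
Let $u=\operatorname{dir}w$. Markov's inequality gives
$$P(h(x)\ne h_u(x))\le\min\{1,\sigma^4/(u^\top x)^4\},\qquad\sigma^2=Cd/(k\|w\|^2).$$
Now $\int_{\mathbb R}|t|\min\{1,\sigma^4/t^4\}\,dt=2\sigma^2$. Both the density of $u^\top X$ and the normalizing factor in $\ell$ are at most $C\sqrt d$. Hence $E\ell(h,u)\le Cd\sigma^2$. $\square$

## 4. The selector, and the upper bounds in Theorems 2 and 3

As in [1], target data check a candidate, and an independent target fit is the fallback. We change the check and its threshold.

Split the target sample into blocks $T_0,T_1,T_2$, each of size at least $n/5$.

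1. Fit the SVM of Lemma 2 on $T_0$ to get $h_T$, and on the source sample to get $h_S$.
2. Let $\hat v$ be the direction of the moment vector of $T_1$.
3. Let $\hat\ell$ be the empirical version of $\ell(h_S,\hat v)$, averaging the first expression in (2) over the covariates in $T_2$.
4. Put
$$\hat\Delta=\hat\ell+\|\hat w-\hat v\|^2,\qquad\hat L=\log\Big(1+\frac{m\|z_S\|^2}n\Big),\qquad\hat t=\frac{2K_0d(d+\hat L)}n .$$
5. Return $h_S$ if $\hat\Delta\le\hat t$. Otherwise return $h_T$.

The constant $K_0$ is fixed in (5) below. By (4), no optimization is needed, and the cost is $O(nmd)$.

**Accuracy of the check.** Condition on the source sample $\mathcal S$, whose law is for now arbitrary. Put
$$\Delta=\ell(h_S,v)+\|\hat w-v\|^2,\qquad\xi=\max\{0,\ \hat\Delta-4\Delta,\ \Delta-4\hat\Delta\}.$$
Let $\Delta'$ be $\Delta$ with $v$ replaced by $\hat v$. By (2), each of $\Delta,\Delta'$ is at most twice the other plus $4\|\hat v-v\|^2$.

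The summands of $\hat\ell$ lie in $[0,C\sqrt d]$. By Bernstein's inequality,
$$|\hat\Delta-\Delta'|\le\Delta'/2+C\sqrt d\,t/n$$
outside conditional probability $2e^{-t}$. Together with Lemma 1 and (1), this gives a constant $K_0\ge1$ such that
$$P\big(\xi>K_0d(d+t)/n\mid\mathcal S\big)\le3e^{-t}\qquad(t\ge0).\tag{5}$$
In particular, $E\xi\le Cd^2/n$.

The fallback $h_T$ is independent of the decision. By Lemma 2, $E\ell(h_T,v)\le Cr_0$, where $r_0=\min\{1,d^2/n\}$.

**Gain from the source.** Rejection implies $\Delta>\hat t/8$ or $\xi>\hat t/2$. Its conditional probability is therefore at most $8\Delta/\hat t+3e^{-\hat L}$. Since $r_0\le\hat t$,
$$E\ell(\hat h_{\rm sel},v)\le CE\Delta+Cr_0Ee^{-\hat L}.$$
On $\mathcal P(s,\tau)$ with $s>0$, we have $\|w\|\ge s$ and $\|\operatorname{dir}w-v\|\le\tau/s$. Lemmas 1 and 2 give $E\Delta\le C\Gamma$. Also
$$Ee^{-\hat L}\le\frac{4n}{ma^2s^2}+P(v^\top z_S<as/2)\le\frac{C(n+d)}{ms^2}.$$
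Since $r_0(n+d)\le2d^2$, we obtain
$$E\ell(\hat h_{\rm sel},v)\le C\Gamma.\tag{6}$$

**Safety.** Acceptance implies $\Delta\le4\hat t+\xi$, so $\Delta\le8\hat t$ or $\Delta\le2\xi$. Thus, for any source law,
$$E\ell(\hat h_{\rm sel},v)\le Cd^2/n+8E\big[\hat t\,\mathbf 1\{\Delta\le8\hat t\}\big].\tag{7}$$
Always $\|z_S\|\le d+2$, so $\hat t\le Cd(d+L_1)/n$. This proves Theorem 2(c).

If $d(d+L_1)\le c_0n$ with $c_0$ small, then $8\hat t\le1$. The event in (7) then forces $\hat w^\top v\ge1/2$, and hence $\|z_S\|\le2(v^\top z_S)_+$. On $\mathcal P(s,\tau)$, including $s=0$,
$$E(v^\top z_S)_+^2\le2s^2+2(d+2)/m.$$
Jensen's inequality gives $E[\hat L\,\mathbf 1\{\Delta\le8\hat t\}]\le L_s+C$. With (6), (7) and $\ell\le4$, this proves Theorem 3(a).

The upper bound in Theorem 2(a) follows by using $h_S$ or $h_T$, whichever has the better bound on the given class. Finally, (6), Theorem 2(c) and $\ell\le4$ give
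$$R(\hat h_{\rm sel};s,\tau)\le Cd^{-1/2}r^*\big(1+\min\{L_1/d,\ n/d^2\}\big).$$
This is the upper bound in Theorem 2(b), once the lower bound in (a) is proved.

## 5. The lower bounds in Theorems 2 and 3

Take $\varphi\equiv1$ and $a=a_-\le1$. For one observation with margin $\mu=a\,u^\top x$ or $\mu'=a\,u'^\top x$ in the model,
$$\mathrm{KL}\le\chi^2=E\frac{(\mu-\mu')^2}{1-\mu'^2}\le\frac{\|u-u'\|^2}{\varepsilon_Yd}.\tag{8}$$

**Theorem 2(a).** Let $v=v(y)$ with $y\in\{\pm\delta/\sqrt p\}^p$ and $\delta\le1/2$. By (2), $\ell(h,v)\ge\|b_h-v\|^2$. Assouad's lemma [9, Theorem 2.12] therefore gives $\max_yE\ell(\hat h,v)\ge c\delta^2$, provided the data laws at neighboring vertices have divergence at most $1/2$. We use two families.

- Take $w=sv$. By (8) the divergence is at most $C(n+ms^2)\delta^2/d^2$. So $\delta^2=c\min\{1,d^2/(n+ms^2)\}$ is allowed.
- For $s>0$, take $w=se_1/\sqrt{1-\delta^2}$. The strength is $s$, the tilt is at most $2s\delta$, and the source law does not depend on $y$. So $\delta^2=c\min\{1,\tau^2/s^2,d^2/n\}$ is allowed.

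The larger allowed value of $\delta^2$ is at least $cr^*$. $\square$

**A constrained risk inequality.** We follow Brown and Low [7]. Let $P_0$ and $P_1$ both have $w=\rho e_1$, with target directions $e_1$ and $v_1$, where $\|v_1-e_1\|=\theta\le1$. Then $P_0\in\mathcal P(\rho,0)$, while $P_1$ has strength $\rho(1-\theta^2/2)$ and tilt at most $\rho\theta$.

The source laws agree. By (8), the likelihood ratio of all the data has second moment at most $\exp(n\theta^2/(\varepsilon_Yd))$ under $P_0$. Take $P_1$-expectations in the triangle inequality from (2) and apply Cauchy–Schwarz:
$$\theta^2\le2E_1\ell(\hat h,v_1)+2e^{n\theta^2/(\varepsilon_Yd)}E_0\ell(\hat h,e_1).\tag{9}$$

**Theorem 2(b).** Let $\hat h$ have worst-case ratio $A$. Take $\rho=\min\{s_U,\tau_U\}$ and $\theta^2=\min\{1,\varepsilon_YdL_1/n\}$. By part (a),
$$E_1\ell(\hat h,v_1)\le CAd^2/n,\qquad E_0\ell(\hat h,e_1)\le CAd^2/(n+m).$$
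So (9) gives $\theta^2\le CAd^2/n$. Together with $A\ge1$, this is the claim. $\square$

**Theorem 3(b).** If $ms^2\le n$, then $r^{\rm ad}\le2r^*$ and Theorem 2(a) suffices. Otherwise take
$$\theta^2=\min\Big\{1,\ \frac{\tau^2}{4s^2},\ \frac{\eta\varepsilon_YdL_s}n\Big\},\qquad\rho=\frac s{1-\theta^2/2}\in[s,2s].$$
Then $P_1\in\mathcal P(s,\tau)$, and (9) gives
$$\theta^2\le C\sqrt d\,R(\hat h;s,\tau)+CKd^2/n.$$
If the last term is at least $\theta^2/2$, then $\theta^2\le C_Kr^*$, because also $\theta^2\le\min\{1,\Gamma\}$. By Theorem 2(a), we get $\sqrt d\,R(\hat h;s,\tau)\ge c_K(r^*+\theta^2)$ in either case. Finally,
$$r^{\rm ad}\le\min\Big\{1,\frac{d^2}{ms^2}\Big\}+\min\Big\{1,\frac{\tau^2}{s^2},\frac{d^2}n\Big\}+\min\Big\{1,\frac{\tau^2}{s^2},\frac{dL_s}n\Big\}\le2r^*+C_\eta\theta^2.\qquad\square$$

## 6. Proof of Theorem 1

### 6.1 Notation

By passing to subsequences, it suffices to treat two cases:

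- **(F)** $d$ is fixed. Constants may then depend on $d$.
- **(G)** $d\to\infty$.

All $o(\cdot)$ and $o_P(\cdot)$ terms below are uniform over the model and over $(s,\tau)$.

Put $L=\log(m/n)$ and $F(t)=t-1-\log t$. Then $pF(\kappa)=2L\to\infty$ and $\kappa\asymp1+L/d$. If $\kappa\to\infty$, as in case (F), then $p\kappa\sim2L$.

Let $U=X/\|X\|$, which is independent of $\|X\|$. The target margin is $q\,v^\top U$, where $q=a\varphi(X)\|X\|$ is radial and $0\le q\le1-\varepsilon_Y$. The normalization of $\varphi$ makes $a$ a continuous linear functional of $q$. So the set $\mathcal Q$ of admissible $q$ is closed, bounded and convex in $L^2$. Define
$$J(q)=E[q|U_1|],\qquad I(q)=E\frac{q^2U_2^2}{1-q^2U_1^2}\asymp\frac1d .$$
Here $J(q)$ is the $J$ of Section 3, and $I(q)$ is the Fisher information for a rotation of $v$.

*In case (F)*, let $V=\sup_{\mathcal Q}J/I$. The functional $I-J/V$ is convex and continuous, with infimum zero. By weak compactness it vanishes at some $q_*\in\mathcal Q$. Put
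$$\nu=\nu(q)=\frac{pV}{nJ(q)}.$$

*In case (G)*, put $\nu=d^2/(na^2)$. Since $E[\varphi\|X\|^2]=d/(d+2)$ and $E(1-\|X\|)\to0$,
$$J(q)=(1+o(1))\,a\,E|U_1|.\tag{10}$$
For $\varphi\equiv1$ we also have $I(q)=(1+o(1))a^2/d$. This follows from $1\le(1-\mu^2)^{-1}\le1+\mu^2/\varepsilon_Y$, valid for $|\mu|\le1-\varepsilon_Y$.

In both cases $\nu\asymp d^2/n$ and $\kappa\nu\to0$. Moreover,
$$nI(q)\sim p/\nu\qquad\text{for }q=q_*\text{ in (F), and for }\varphi\equiv1\text{ in (G)}.\tag{11}$$
Finally, write $H(\nu,B)=(1/\nu+1/B)^{-1}$.

### 6.2 A sharp target-only estimator

**Lemma 3.** *There are a unit vector $\hat v$ and a number $\hat\nu\asymp\nu$, computed from the target sample, such that $\zeta=\hat v-v$ has the following properties.*

(i) *$E\|\zeta\|^2\le(1+o(1))\nu$, and $E\|\zeta\|^{2j}\le C_j\nu^j$ for every $j\ge1$.*

(ii) *$\hat\nu/\nu=1+o_P(1)$, $\ \|\zeta\|^2=\nu+o_P(\kappa\nu)$, and $\sup_{\|u\|=1}E(u^\top\zeta)^2=o(\kappa\nu)$.*

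(iii) *For fixed $\epsilon\in(0,1)$, the event*
$$\Omega=\big\{\|\zeta\|\le(1+\epsilon)\sqrt{\kappa\nu},\ \ \nu\le(1+\epsilon)^2\hat\nu\big\}$$
*eventually satisfies $P(\Omega^c)\le C_\epsilon e^{-(1+\epsilon)L}$.*

*Proof in case (G).* Let $z$ be the target moment vector. Put $\hat v=\operatorname{dir}z$ and $\hat\nu=d^2/(n\hat a^2)$, where $\hat a$ is $\|z\|$ clipped to $[a_-,a_+]$. Lemma 1 and (1) give the bounds $C_j\nu^j$.

By (1),
$$\|\zeta-z_\perp/a\|\le C\|z-av\|^2.$$
The right side is $O(\nu)$ in $L^2$. Outside probability $e^{-2L}$ it is at most $C\kappa\nu=o(\sqrt{\kappa\nu})$, and then also $\hat\nu/\nu=1+o(1)$.

The margin is invariant under $X_\perp\mapsto-X_\perp$, so $YX_\perp$ has the same law as $X_\perp$. Hence the $p$-dimensional vector $z_\perp$ has covariance $\sigma^2\mathrm{Id}$ and satisfies (3), both with $\sigma^2=(d+2)/n$. Thus $Q=\|z_\perp\|^2/(p\sigma^2)$ has mean one, and Chernoff's bound gives
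$$P(Q>t)\le e^{-pF(t)/2}\qquad(t\ge1).$$
In particular, $E|Q-1|=2E(Q-1)_+\to0$. Since $p\sigma^2/a^2\sim\nu$ and $\sigma^2=o(\nu)$, (i) and (ii) follow. For (iii), take $t=(1+\epsilon)\kappa$ and note that
$$F((1+\epsilon)\kappa)-(1+\epsilon)F(\kappa)=\epsilon-\log(1+\epsilon)+\epsilon\log\kappa\ge0 .$$

*Proof in case (F).* The profile is only measurable, so we avoid estimating it. Following Huber's minimax idea [10], we use the score of the least favorable $q_*$. For a unit vector $u$, let $\Pi_u=\mathrm{Id}-uu^\top$ and
$$\Psi_u=\frac{q_*\,(Y-q_*u^\top U)}{1-q_*^2(u^\top U)^2}\,\Pi_uU .$$
With $\omega=q_*/(1-q_*^2U_1^2)$, define
$$M(q)=E[q\omega U_2^2],\qquad S(q)=E\big[(1-2qq_*U_1^2+q_*^2U_1^2)\,\omega^2U_2^2\big].$$
Under the target law with parameters $(q,v)$, sign symmetries give
$$E\Psi_u=M(q)\Pi_uv,\qquad E\Psi_u\Psi_u^\top=S\big((u^\top v)q\big)\Pi_u .$$

The affine functional $2M-S$ equals $I$ at $q_*$. The two have the same derivative there, namely $f\mapsto E[2q_*fU_2^2/(1-q_*^2U_1^2)^2]$. Since $q_*$ minimizes $I-J/V$ over the convex set $\mathcal Q$, with value zero, the first-order condition gives $2M-S\ge J/V$ on $\mathcal Q$. Also $S>0$ there, so $M^2/S\ge2M-S$. Therefore
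$$S(q)/M(q)^2\le V/J(q)=n\nu/p\qquad(q\in\mathcal Q).\tag{12}$$

Use a pilot block of size $k=\lceil n^{3/4}L^{1/4}\rceil$, so that $k=o(n)$ and $\sqrt{nL}=o(k)$. Let $\tilde v$ be the direction of its moment vector.

Each of $M(q)$ and $J(q)$ has the form $E[qf]$ for a known bounded radial $f\ge0$, and $d\,E[YfU]=E[qf]\,v$. Estimate each by the norm of the pilot average of $d\,YfU$, clipped to the range of that functional on $\mathcal Q$. These ranges are bounded away from zero. Call the estimates $\tilde M$ and $\tilde J$. By Hoeffding's inequality,
$$\delta:=\|\tilde v-v\|+|\tilde M-M|+|\tilde J-J|\quad\text{satisfies}\quad P\big(\delta^2>C(1+t)/k\big)\le e^{-t}.$$

Let $\bar\Psi$ be the average of $\Psi_{\tilde v}$ over the other $n-k$ observations. Put
$$\hat v=\operatorname{dir}(\tilde v+\bar\Psi/\tilde M),\qquad\hat\nu=pV/(n\tilde J),\qquad W=(\bar\Psi-M\Pi_{\tilde v}v)/\tilde M.$$
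Then
$$\tilde v+\bar\Psi/\tilde M-v=W+(M/\tilde M-1)\Pi_{\tilde v}v+(1-\tilde v^\top v)\tilde v.$$
As $\bar\Psi\perp\tilde v$, the normalization defining $\hat v$ is a projection onto the unit ball. It cannot increase the distance to $v$. So $\|\zeta\|\le\|W\|+C\delta^2$.

Given the pilot, $W$ is an average of bounded, centered, independent vectors. By (12), its covariance is at most $(1+C\delta+o(1))(\nu/p)\Pi_{\tilde v}$. Since $1/k=o(n^{-1/2})$, (i) follows. Part (ii) follows from (i), $\delta=o_P(1)$ and $\kappa\to\infty$.

For (iii), outside probability $e^{-2L}$ we have $\delta^2\le CL/k=o(\sqrt{\kappa\nu})$. Fix a unit vector $u$. Bernstein's inequality then gives
$$u^\top W\le(1+o(1))\sqrt{2(1+\epsilon)L\nu/p}+CL/n=(1+o(1))\sqrt{(1+\epsilon)\kappa\nu}$$
outside conditional probability $e^{-(1+\epsilon)L}$. Take a union bound over a fixed finite set of unit vectors for which $\|W\|\le(1+\epsilon)^{1/4}\max_uu^\top W$ always holds. $\square$

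### 6.3 A sharp lower bound when the class is known

**Lemma 4.** *With $B$ as in Lemma 1,*
$$R^*(s,\tau)\ge(1-o(1))\sup_{q\in\mathcal Q}\tfrac{J(q)}4H(\nu(q),B)\qquad\text{in case (G)},$$
$$1/R^*(s,\tau)\le(1+o(1))\frac{4n}{pV}+\frac C\Gamma\qquad\text{in case (F)}.$$

*Proof.* In case (F), let $(a_0,\varphi)$ correspond to $q_*$. In case (G), take any $a_0$ and $\varphi\equiv1$; by (10) this loses nothing. Put
$$\rho_1=(d^2/n)^{1/4},\qquad\rho_2=\min\{\rho_1,(1-\rho_1)\tau/s\},$$
with $\rho_2=0$ if $s=0$. Then $\rho_1\to0$ and $\rho_1^{-2}=o(1/\nu)$. Since $a_-<a_+$, we may replace $a_0$ by $\max\{a_0,(1+\rho_1)a_-\}$, at the cost of factors $1+o(1)$. Let $q$ correspond to $(a_0,\varphi)$.

*The prior.* Let $k=1+\lceil\sqrt p\rceil$, and consider the density proportional to $(1-\|t\|^2)_+^k$ on $\mathbb R^p$. Under it, $\|t\|^2$ is $\mathrm{Beta}(p/2,k+1)$. Its Fisher information in each coordinate is therefore
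$$\frac{4k^2}p\,E\frac{\|t\|^2}{(1-\|t\|^2)^2}=\frac{k(p+2k)}{k-1}.$$
In case (G) this is $(1+o(1))p$.

Draw $t$ and $t'$ independently from this density, scaled by $\rho_1$ and $\rho_2$ respectively. Put $y=t+t'$ and $\chi=v(y)^\top v(t)=1-O(\rho_1^2)$. Take
$$v=v(y),\qquad a=a_0\chi,\qquad w=s\,v(t)/\chi .$$
The strength is exactly $s$. Eventually $a\in[a_-,a_+]$ and the tilt is at most $(1+C\rho_1^2)s\rho_2\le\tau$. So the prior is supported on $\mathcal P(s,\tau)$. The target margin is $q\,\chi v(y)^\top U$. The source margin is $sq\,v(t)^\top U$, which depends on $t$ alone.

*The information bound.* We use the van Trees inequality [11] in the following form. For a smooth model and a compactly supported $C^1$ prior, suppose a linear functional has derivative one along a fixed direction. Then its Bayes mean squared error is at least the reciprocal of the sum of the mean data information and the prior information along that direction.

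Apply this to $y_j$, moving $t_j$ at speed $\beta\in[0,1]$ and $t'_j$ at speed $1-\beta$. If $\rho_2=0$, take $\beta=1$ and omit $t'$. The derivatives of $\chi v(y)$ and $v(t)$ are $e_{j+1}+O(\rho_1)$ and $\beta(e_{j+1}+O(\rho_1))$, in Euclidean norm. So the data information is at most
$$(1+o(1))\Big(nI(q)+\beta^2ms^2\,E\frac{q^2U_2^2}{1-s^2q^2U_1^2}\Big).$$
The last expectation is $(1+o(1))a_0^2/d$ in case (G), and is bounded in case (F).

Let $B_0=d^2/(ma_0^2s^2)$, and let $\hat y$ consist of the last $p$ coordinates of $b_{\hat h}$. Summing over $j$ and using (11),
$$E\|\hat y-y\|^2\ge(1-o(1))\Big[\frac1\nu+K\Big(\frac{\beta^2}{B_0}+\frac{(1-\beta)^2}{\rho_2^2}\Big)\Big]^{-1},$$
where $K=1$ in case (G) and $K=C$ in case (F). The prior term of order $\rho_1^{-2}$ has been absorbed into $1/\nu$.

For the best $\beta$, the inner parenthesis equals
$$\frac1{B_0+\rho_2^2}\le\rho_1^{-2}+\frac{(1-\rho_1)^{-2}}B .$$
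Finally, $\mathcal E(\hat h)\ge\frac14\chi J(q)\|\hat y-y\|^2$ by (2). $\square$

### 6.4 The upper bound

We combine a pretest with James–Stein shrinkage, a construction going back to [12]. Fix $\epsilon\in(0,1)$ and put $\Lambda=(1+\epsilon)^2(1+2\epsilon)^2$. With $\hat v,\hat\nu$ from Lemma 3, let $D=\|\hat w-\hat v\|^2$ and
$$\hat\beta=\begin{cases}1,&D\le\Lambda\kappa\hat\nu,\\ \hat\nu/D,&\text{otherwise},\end{cases}\qquad\tilde u=(1-\hat\beta)\hat v+\hat\beta\hat w.\tag{13}$$
Return $h_{\hat u}$, where $\hat u=\operatorname{dir}\tilde u$.

We have $\|\tilde u\|^2=1-\hat\beta(1-\hat\beta)D\ge1-\hat\nu$, and $\|\hat u-v\|^2\le\|\tilde u-v\|^2/\|\tilde u\|$. So normalization costs only a factor $1+o(1)$.

Condition on the source sample $\mathcal S$. In the rest of Section 6, write $g=\hat w-v$ and $\Delta=\|g\|^2$. We claim that, uniformly in $g$,
$$E\big[\|\tilde u-v\|^2\mid\mathcal S\big]\le\min\big\{(\Lambda+o(1))\kappa H(\nu,\Delta),\ C_\epsilon\Delta\big\}+o(d^2/m).\tag{14}$$

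*Suppose $\Delta\le\epsilon^2\kappa\nu$.* On $\Omega$ we have $\sqrt D\le(1+2\epsilon)\sqrt{\kappa\nu}\le\sqrt{\Lambda\kappa\hat\nu}$, so $\tilde u=\hat w$. By convexity, the conditional risk is at most $\Delta+E[\|\zeta\|^2\mathbf 1_{\Omega^c}]$. Hölder's inequality and Lemma 3 bound the second term by
$$C_\epsilon\nu e^{-(1+\epsilon/2)L}=o(d^2/m).$$
Also $\Delta=(1+\Delta/\nu)H(\nu,\Delta)\le\Lambda\kappa H(\nu,\Delta)$. This gives (14).

*Suppose $\Delta>\epsilon^2\kappa\nu$.* By Lemma 3(ii), $\zeta^\top g=o_P(\sqrt{\kappa\nu\Delta})$ and $D=(1+o_P(1))(\nu+\Delta)$. On the first branch of (13), the loss is therefore
$$\Delta=\frac{\nu+\Delta}\nu H(\nu,\Delta)\le(\Lambda+o_P(1))\kappa H(\nu,\Delta).$$
On the second branch, $\hat\beta=(1+o_P(1))\beta$ with $\beta=\nu/(\nu+\Delta)$. Since $\beta^2\Delta\le\nu$, the loss is
$$\|(1-\hat\beta)\zeta+\hat\beta g\|^2=(1-\beta)^2\nu+\beta^2\Delta+o_P(\kappa\nu)=H(\nu,\Delta)+o_P(\kappa\nu).$$
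On both branches $\|\tilde u-v\|\le\|\zeta\|+\sqrt{\Lambda\kappa\hat\nu}$. By Lemma 3(i), the loss divided by $\kappa\nu$ is uniformly integrable, so we may take expectations. Since $\epsilon^2\nu/2\le H(\nu,\Delta)\le\nu$ and $\kappa\nu<\Delta/\epsilon^2$, (14) follows.

Now average over the source. The remainder in (14) contributes $o(d^{3/2}/m)$ to the excess risk. This is $o(R^*(s,\tau))$ by Theorem 2(a).

In case (G), $H$ is increasing and concave in its second argument. Jensen's inequality and Lemmas 1 and 4 give
$$R(h_{\hat u};s,\tau)\le(\Lambda+o(1))\kappa R^*(s,\tau).$$

In case (F), the main term of the risk is at most
$$\min\Big\{(\Lambda+o(1))\kappa\frac{pV}{4n},\ C_\epsilon\Gamma\Big\}.$$
By Lemma 4, the risk ratio is at most $(\Lambda+o(1))\kappa+C_\epsilon$, and here $\kappa\to\infty$.

Letting $\epsilon\to0$ sufficiently slowly proves $\mathsf A\le(1+o(1))\kappa$.

### 6.5 The lower bound

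Pass to a subsequence on which $\kappa\to\kappa_0\in[1,\infty]$. Since $\mathsf A\ge1$, we may assume $\kappa_0>1$. Fix $\epsilon\in(0,1/2)$. Constants may now depend on $\epsilon$ and $\kappa_0$. Put
$$b=(1-\epsilon)(\kappa-1)\asymp\kappa .$$

In case (F), take $q=q_*$. In case (G), take $\varphi\equiv1$, with $a=a_-$ if $b\ge1$ and $a=a_+$ if $b<1$. Write $J=J(q)$ and $\nu=\nu(q)$, and put $\theta^2=b\nu\to0$.

For $\|y\|\le\theta$, let $P_y$ have this $q$, with $v=v(y)$ and $w=s_Ue_1$. All these pairs have the same source law. Eventually $P_y\in\mathcal P(s_y,\tau_y)$, where $s_y=s_U\sqrt{1-\|y\|^2}$ and $\tau_y=s_U\|y\|\le\tau_U$.

**Step 1: the risk when the class is known.** We show that
$$R^*(s_y,\tau_y)\le(1+o(1))\frac J4\cdot\frac{\theta^2}{1+b}.\tag{15}$$

In case (F), use $h_{\hat v}$. By Lemma 3(i), its risk is at most $(1+o(1))pV/(4n)$. Here $pV/n=J\theta^2/b$ and $b\to\infty$, which gives (15).

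In case (G), use the rule of §6.4 with $\hat\beta=\hat\nu/(\hat\nu+\theta^2)$. Consider any law in $\mathcal P(s_y,\tau_y)$, with nuisance $q'$, amplitude $a'$ and $\nu'=\nu(q')$. Since $d^2/m=o(\theta^2)$, Lemma 1 and (1) bound the $L^4$ norm of $\|g\|$ by $(1+o(1))\theta$.

As $\hat\beta\theta\le\sqrt{\hat\nu}$, the error $\tilde u-v$ is $O(\sqrt\nu)$ in $L^4$. By (1), normalization adds at most $O(\nu)$ to its $L^2$ norm. Let $\beta=\nu'/(\nu'+\theta^2)$. Since $|\hat\beta-\beta|\le\beta|\hat\nu/\nu'-1|$, replacing $\hat\beta$ by $\beta$ changes $\tilde u$ by $o(\sqrt\nu)$ in $L^2$. By independence and Lemma 3(ii), $\beta|E\zeta^\top g|=\beta\theta\,o(\sqrt{\kappa\nu})=o(\nu)$. Hence
$$E\|\hat u-v\|^2\le(1-\beta)^2\nu'+\beta^2\theta^2+o(\nu)=(1+o(1))H(\nu',\theta^2).$$
By (10), the excess risk is at most
$$(1+o(1))\frac{J\theta^2}4\cdot\frac{\lambda}{1+b\lambda^2},\qquad\lambda=a'/a .$$
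The last fraction decreases on $\lambda\ge1$ if $b\ge1$, and increases on $\lambda\le1$ if $b<1$. By our choice of $a$, it is at most $1/(1+b)$. This proves (15).

**Step 2: a change of measure.** Let $\hat h$ have worst-case ratio $A$. We may assume $A\le\kappa$. Write $P_y$ also for the law of all the data and the procedure's random seed. Let
$$G=\{\ell_\varphi(\hat h,e_1)>\epsilon^2\theta^2\}.$$
Theorem 2(a) and Markov's inequality give
$$P_0(G)\le\frac{C\kappa d^2}{m\theta^2}\le Ce^{-L}.$$
Let $\pi$ be uniform on the shell $(1-\epsilon)\theta\le\|y\|\le\theta$. We claim that
$$\int P_y(G)\,d\pi(y)\to0.\tag{16}$$

The likelihood ratio $Z_y=dP_y/dP_0$ involves only the target sample. The target margins $\mu_y$ and $\mu_0$ differ uniformly by $O(\theta)$. By Taylor's theorem, radial symmetry and (11),
$$E_y\log Z_y=(1+O(\theta))\,\frac n2\,E\frac{(\mu_y-\mu_0)^2}{1-\mu_0^2}\le(1+o(1))\frac{nI(q)\theta^2}2=(1+o(1))\frac{pb}2 .$$
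Also $\operatorname{Var}_y\log Z_y\le CnE(\mu_y-\mu_0)^2\le Cpb$, and $pb\ge2(1-\epsilon)L\to\infty$. By Chebyshev's inequality there is $T=(1+o(1))pb/2$ such that $\sup_yP_y(Z_y>e^T)\to0$.

If $\kappa_0=\infty$, then $T=(1-\epsilon+o(1))L$. So $P_y(G)\le o(1)+Ce^{T-L}\to0$, which proves (16).

If $\kappa_0<\infty$, we are in case (G), and we gain a volume factor by locating $y$. Let $\hat y$ be $b/(1+b)$ times the last $p$ coordinates of $\hat v$. By Lemma 3(ii), under $P_y$,
$$\|\hat y-y\|^2\le\frac{b^2\nu+\theta^2}{(1+b)^2}+o_P(\nu)=\frac{\theta^2}{1+b}+o_P(\nu).$$
So there is $\varrho$ with $\varrho^2=(1+o(1))\theta^2/(1+b)$ and $\sup_yP_y(\|\hat y-y\|>\varrho)\to0$. Every ball of radius $\varrho$ has $\pi$-mass at most $\epsilon^{-1}(\varrho/\theta)^p$. Therefore
$$\begin{aligned}\int P_y(G)\,d\pi&\le o(1)+e^T\,E_0\big[\mathbf 1_G\;\pi\{y:\|y-\hat y\|\le\varrho\}\big]\\&\le o(1)+C\exp\Big\{\frac p2\big[b-\log(1+b)+o(1)\big]-L\Big\}\\&=o(1)+C\exp\Big\{\frac p2\big[F(1+b)-F(\kappa)+o(1)\big]\Big\}.\end{aligned}$$
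This tends to zero, because $p\to\infty$, $\lim(1+b)<\kappa_0$, and $F$ is strictly increasing on $[1,\infty)$. So (16) holds.

**Step 3: conclusion.** Off $G$, (2) gives $\ell_\varphi(\hat h,v(y))\ge(1-2\epsilon)^2\theta^2$ for every $y$ in the shell. By (16), some such $y$ satisfies
$$E_y\mathcal E(\hat h)\ge(1-o(1))(1-2\epsilon)^2J\theta^2/4.$$
Dividing by (15),
$$A\ge(1-o(1))(1-2\epsilon)^2(1+b)\ge(1-o(1))(1-2\epsilon)^3\kappa .$$
Since $\epsilon$ is arbitrary, $\mathsf A\ge(1-o(1))\kappa$.

### 6.6 Realization by an SVM

It remains to replace the halfspace $h_{\hat u}$ of §6.4 by a nonnegatively weighted SVM. Pool the $N=n+m$ observations.

Suppose the vectors $Y_i(1,X_i)$ do not positively span $\mathbb R^{d+1}$. By Farkas' lemma, a nonzero affine function then weakly separates the labels. The points are almost surely in general position, so a perturbation separates the labels strictly. By Sauer's lemma there are at most $(N+1)^{d+1}$ such labelings. This event therefore has probability at most
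$$(N+1)^{d+1}(1-\varepsilon_Y/2)^N=o(N^{-2}),$$
since $d^2=o(N)$. On this event, use equal weights.

Otherwise, let $(\omega_i)$ be the nonnegative solution of least norm to
$$\sum_i\omega_iY_i=0,\qquad\sum_i\omega_iY_iX_i=\hat u .$$
In (4) take $\beta=N^{-2}/(1+\sum_i\omega_i)$ and $\pi_i\propto\omega_ie^{\beta\|X_i\|^2/2}$. The SVM has the sign of $\sum_i\omega_iY_ie^{\beta X_i^\top x}$. This sum differs from $\beta\hat u^\top x$ by at most $\beta^2\sum_i\omega_i\le\beta N^{-2}$.

So the SVM agrees with $h_{\hat u}$ outside the slab $|\hat u^\top x|\le N^{-2}$, which has probability at most $C\sqrt dN^{-2}$. The total added risk is $o(d^{3/2}/m)$, hence $o(R^*(s,\tau))$ uniformly. This completes the proof of Theorem 1. $\square$
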